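\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Resonant networks and $N$-soliton solutions of the KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all large-scale interaction patterns of the regular line-soliton solutions of the KP equation,
\[
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0\,.
\]
Draw any finite network of line solitons which is balanced at its vertices. We prove that it is the pattern of a family of exact regular solutions if and only if each spectral parameter occurs in at most two of its unbounded solitons. The vertices may have any valence, and the parameters need not be generic. In particular, the patterns in Kodama's class $({\bf n}^+,{\bf n}^-)$ of $N$-soliton solutions are precisely the balanced networks with the solitons $[n_j^+,n_j^-]$ at both ends. We also show that the Young diagrams of the class give the exact number of Y-junctions, and a sharp lower bound for the number of X-crossings, in every generic pattern.
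\end{abstract}

\maketitle

\section{Introduction}

Our subject is the shape of the line-soliton solutions of the KP equation,
\[
\frac{\partial}{\partial x}\left(-4\frac{\partial u}{\partial t}+\frac{\partial^3u}{\partial x^3}+6u\frac{\partial u}{\partial x}\right)+3\frac{\partial^2u}{\partial y^2}=0\,.
\]
Fix real numbers $k_1<\cdots<k_M$ and put $\theta_j=k_jx+k_j^2y+k_j^3t$. An $N\times M$ matrix $A=(a_{ij})$ of rank $N$ gives the solution $u_A=2\partial_x^2\log\tau_A$, where $\tau_A$ is the Wronskian of the functions $\sum_ja_{ij}e^{\theta_j}$. In expanded form,
\begin{equation}\label{tau}
\tau_A=\sum_{|I|=N}\Delta_I(A)\,K_I\,e^{\theta_I},\qquad \theta_I=\sum_{i\in I}\theta_i,\qquad K_I=\prod_{\substack{i<j\\ i,j\in I}}(k_j-k_i),
\end{equation}
where $\Delta_I(A)$ is the minor with column set $I\subset[M]:=\{1,\ldots,M\}$. We call $u_A$ {\it regular} if $A$ is totally nonnegative, that is, if all $\Delta_I(A)\ge0$; see \cite{KW13} for the necessity of this condition. The basic example $\tau=e^{\theta_a}+e^{\theta_b}$, $a<b$, is the $[a,b]$-soliton, a ridge parallel to the line $x+(k_a+k_b)y=0$. We call $k_a+k_b$ its {\it slope}.

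Following \cite{BK}, Kodama \cite{K} studied the $N$-soliton solutions, which have $M=2N$ and the same $N$ solitons $[n_j^+,n_j^-]$ as $y\to\pm\infty$. (His phases differ from ours by $(x,t)\to(-x,-t)$.) He divided them into $(2N-1)!!$ classes $({\bf n}^+,{\bf n}^-)$ and attached two Young diagrams $Y^\pm$ to each class. Among the pairs of intervals $[n_j^+,n_j^-]$, there are $|Y^+|$ disjoint ones (O-type), $|Y^-|$ nested ones (P-type), and
\begin{equation}\label{T}
T:=\frac{N(N-1)}2-|Y^+|-|Y^-|
\end{equation}
partially overlapping ones (T-type, resonant). These numbers count the vertices of the pattern when it is idealized as $N$ straight lines.

The true patterns are more complicated, since they contain many intermediate solitons. The unbounded solitons of all regular solutions were classified in \cite{BC,CK}. Kodama and Williams \cite{KW14} described the whole pattern as $t\to\pm\infty$, and they found all soliton graphs of totally positive matrices with $N=2$. Further cases are $N=1$ in \cite{DM}, and totally positive matrices with $N=3$, $M\le8$ in \cite{KK}; see also \cite{GPW}. These classifications keep $A$ fixed and let the times of the KP hierarchy grow. Recent work extends the asymptotic description to singular solutions \cite{H} and to other equations \cite{NHPR}. As far as we know, no characterization has been given of the patterns which a general regular solution can display at a finite time.

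Here we give such a characterization. A pattern is a network of line solitons which is balanced at each vertex, in the manner of Miles' resonance \cite{Mi}. Also, each $k_i$ occurs in at most two of its unbounded solitons. Our main result, Theorem \ref{main}, says that {\it these two conditions are sufficient}. For every such network there are exact regular solutions which reproduce it at large scale, with a uniformly bounded error in $\log\tau$. No condition is imposed on the valences of the vertices or on the numbers $k_j$. The network also determines its own past and future (Corollary \ref{time}).

For $N$-soliton solutions the second condition is automatic. Thus every balanced way of joining the solitons $[n_j^+,n_j^-]$ at $y=-\infty$ to those at $y=+\infty$ occurs. We also obtain the counterpart of \eqref{T} for true patterns. A generic pattern has exactly $4T$ Y-junctions and at least $|Y^+|+|Y^-|$ X-crossings, and this bound is attained in every class (Theorem \ref{count}).

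The statement resembles Mikhalkin's correspondence between tropical and algebraic curves \cite{Mik}, but the proof is different. A network is the corner locus of a convex function on a plane in the space $\R^M$ of all phases. We continue this function to $\R^M$ by moving one phase at a time, and we prove that the continuation passes through every collision of vertices. The result is a positive tropical Pl\"ucker vector. Such vectors come from matrices by a theorem of Speyer and Williams \cite{SW} and of Arkani-Hamed, Lam and Spradlin \cite{ALS}.

In Section \ref{basic} we define networks and label their regions. In Section \ref{grass} we relate them to the Grassmannian and prepare the continuation. Section \ref{constr} contains the construction of the matrix $A$, and Section \ref{vertices} counts the vertices of $N$-soliton solutions.

\section{Basic structure of networks and 2-soliton patterns}\label{basic}

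We assume $M\ge3$, adding an unused parameter if necessary. Let $e_1,\ldots,e_M$ be the standard basis of $\R^M$. For $h\in\R^M$ put $h_I=\sum_{i\in I}h_i$. For a point $q=(x,y)$ put
\[
\theta(q)=(k_jx+k_j^2y)_{j\in[M]},\qquad \Pi=\theta(\R^2)\subset\R^M .
\]
The map $\theta$ is injective. We write $S+a$ for $S\cup\{a\}$ and $S-a$ for $S\setminus\{a\}$.

\begin{Definition}
A {\it network} is a finite graph in the plane whose edges are segments, rays or lines. Each edge carries a nonempty finite list of pairs $[a,b]$, $a<b$, and is parallel to $x+(k_a+k_b)y=0$ for each of them. At every vertex we require the {\it balance condition}
\[
\sum_{\text{pairs on edges going up}}(e_b-e_a)=\sum_{\text{pairs on edges going down}}(e_b-e_a).
\]
The {\it legs} are the pairs on the unbounded edges, counted once for each infinite end. The network is {\it admissible} if every index occurs in at most two legs.
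\end{Definition}

Two pairs of the same slope are equal or disjoint. If the sums $k_a+k_b$ are distinct, each edge of an admissible network carries just one pair, by Lemma \ref{label} below.

\begin{Example}
At a {\it Y-junction}, the solitons $[a,b]$ and $[b,c]$ merge into $[a,c]$, either upwards or downwards. At an {\it X-crossing}, two solitons with four distinct indices pass through each other. The crossing is of O-, P- or T-type according as the two intervals are disjoint, nested or partially overlapping. Two crossing lines of any of these types form an admissible network. Two parallel copies of the same soliton do not.
\end{Example}

\begin{Definition}
A {\it web} of rank $N$ is a network together with the following data.
\begin{itemize}
\item Each region has a label $I\subset[M]$ with $|I|=N$. Crossing an edge from left to right replaces $a$ by $b$ for each pair $[a,b]$ on it.
\item A continuous function $F$, the {\it potential}, equals $\theta_I(q)$ plus a constant on each region with label $I$.
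\end{itemize}
\end{Definition}

Across an edge, the gradient of $\theta_I$ jumps by the vector $\sum(k_b-k_a)(1,k_a+k_b)$, which is normal to the edge and points to the right. So the potential exists as soon as the labels do. It is convex and unique up to a constant. The rule for labels can be stated for a crossing in any direction $d$: in each pair, the index with the larger value of $\theta_i(d)$ enters, and the other one leaves.

\begin{Lemma}\label{label}
Every admissible network is the network of a web.
\end{Lemma}
\begin{proof}
By the balance condition, we can assign vectors $n\in\mathbb Z^M$ to the regions so that $n$ increases by $\sum(e_b-e_a)$ across each edge from left to right. Fix $i$ and let $d=(2k_i,-1)$. Since $\theta_j(d)=k_i^2-(k_j-k_i)^2$ is largest for $j=i$, the coordinate $n_i$ does not decrease along a general line of direction $d$. Each of its values therefore lies between two values taken on a large circle. On that circle $n_i$ changes only at the legs containing $i$, so it takes at most two consecutive values. After subtracting a constant vector, $n$ is the indicator vector of a set in every region. These sets have the same size, because $\sum_in_i$ does not jump.
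\end{proof}

The empty network corresponds to $u=0$, so we may assume $0<N<M$.

Call a web {\it conical} if its edges are rays from the origin, or a line through it, and $F(0)=0$. Call $q$ {\it generic} if the numbers $\theta_i(q)$ are distinct. A generic point lies on no edge of a conical web.

Every web $W$ has a {\it cone at infinity} $W^\infty$. Its label at a generic $q$ is the label of $W$ at $\lambda q$ for large $\lambda$. It is obtained by translating the unbounded edges of $W$ to the origin. Parallel legs on the same side merge into one edge; they are disjoint pairs, because the same exchange cannot be made twice in a row. So $W^\infty$ is a conical web with the same legs as $W$.

\section{Grassmannian ${\rm Gr}(N,M)$ and webs}\label{grass}

\subsection{Positroids and conical webs}
The {\it positroid} of a totally nonnegative matrix $A$ is the matroid whose bases are the sets $I$ with $\Delta_I(A)>0$. For a family $\B$ of $N$-sets and $w\in\R^M$, let $\B^w$ consist of the members $I$ of largest weight $w_I$. We use the following standard facts \cite{P}, \cite[\S2]{ALS}.

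\begin{itemize}
\item If $Q$ is a positroid, so is $Q^w$: multiply the $j$th column by $e^{\lambda w_j}$ and let $\lambda\to\infty$. The complements of the bases also form a positroid.
\item If $a,c,b,d$ are in cyclic order and lie outside $R$, then
\begin{equation}\label{plucker}
\Delta_{R+a+b}\,\Delta_{R+c+d}=\Delta_{R+a+c}\,\Delta_{R+b+d}+\Delta_{R+a+d}\,\Delta_{R+b+c}.
\end{equation}
\item A {\it Grassmann necklace} is a cyclic sequence $I_1,\ldots,I_M$ of $N$-sets with $I_a-a\subset I_{a+1}$. For each necklace there is exactly one positroid whose greedy basis for the order $a,a+1,\ldots,a-1$ is $I_a$, for every $a$.
\end{itemize}

An {\it arc} is a cyclic interval of $[M]$, possibly empty or full. For $a\ne b$, let $(a,b)$ be the arc $\{a+1,\ldots,b-1\}$. Call $S$ a {\it top set} of $q$ if $\theta_i(q)>\theta_j(q)$ for all $i\in S$, $j\notin S$. Since $\theta_i$ is quadratic in $k_i$, the top sets are exactly the arcs.

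The polynomials $\pm(k-k_a)(k-k_b)$ show that there is a ray $\rho(a,b)$ on which $\theta_a=\theta_b$, with larger values on $(a,b)$ and smaller values on $(b,a)$. Generic points $q,q'$ close to this ray, on its two sides, order the indices by decreasing weight as
\begin{equation}\label{sides}
q:\ (a,b),\ a,\ b,\ \text{the rest};\qquad q':\ (a,b),\ b,\ a,\ \text{the rest}.
\end{equation}
For a function $r$ on arcs, put
\[
\delta r(a,b)=r(S+a)+r(S+b)-r(S)-r(S+a+b),\qquad S=(a,b).
\]

The next Lemma is a form of the known correspondence between asymptotic solitons and permutations \cite{CK,KW14}. We prove it because we make no genericity assumption on the $k_j$.

\begin{Lemma}\label{cone}
For a positroid $Q$, the function $\max_{I\in Q}\theta_I(q)$ with the labels $Q^{\theta(q)}$ is a conical web, the cone of $Q$. Every conical web is the cone of exactly one positroid. If $r$ is the rank function of $Q$, then $\delta r(a,b)=1$ if $\rho(a,b)$ carries the pair $\{a,b\}$, and $\delta r(a,b)=0$ otherwise. Each index occurs in at most two legs.
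\end{Lemma}
\begin{proof}
Let $q\ne0$. The weight $\theta(q)$ is constant on each connected component of the matroid $Q^{\theta(q)}$, and it takes no value more than twice. So this matroid is a direct sum of loops, coloops and parallel pairs $\{a,b\}$ with $\theta_a(q)=\theta_b(q)$. Moving off the ray through $q$ selects the heavier element of each pair. This proves the first assertion.

Conversely, let $I(q)$ be the labels of a conical web. For an arc $S$ put $r(S)=|I(q)\cap S|$, where $q$ is generic with top set $S$. This is well defined, since the points with top set $S$ form a convex open set in which no edge exchanges an element of $S$ with one outside $S$. By \eqref{sides},
\[
\delta r(a,b)={\bf 1}[a\in I(q)]-{\bf 1}[a\in I(q')],
\]
which has the stated values.

For $a,b\in[M]$, let $\epsilon(a,b)\in\{0,1\}$ be the increase of $r$ when the last element $b$ is added to the arc $\{a,a+1,\ldots,b\}$. Put $I_a=\{b:\epsilon(a,b)=1\}$, so that $|I_a|=N$. For $b\ne a$ we have
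\begin{equation}\label{eps}
\epsilon(a+1,b)-\epsilon(a,b)=\delta r(a,b)\ge0 .
\end{equation}
Hence $(I_a)$ is a Grassmann necklace. Its positroid $Q$ has rank $r(S)$ on every arc $S$, and it is the only positroid with this property. By the greedy algorithm, its basis of largest weight for a generic $q$ meets each top set $S$ in $r(S)$ elements. So that basis is $I(q)$.

Finally, $\delta r(a,b)=1$ holds for at most one $b$ when $a$ is given, since $|I_{a+1}\setminus I_a|\le1$. By \eqref{eps}, it holds for at most one $a$ when $b$ is given.
\end{proof}

Applying the Lemma to $W^\infty$, we see that the network of any web $W$ is admissible. If $A$ has positroid $Q$, then $\log\tau_A-\max_{I\in Q}\theta_I$ is bounded. The legs of the cone of $Q$ are the {\it asymptotic solitons} of $u_A$ \cite{BC,CK}; we keep this name when some of them are parallel.

Near each point $q$, a web $W$ is a translated conical web, and so it has a {\it local positroid} $Q_W(q)$. By the uniqueness in Lemma \ref{cone},
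\begin{equation}\label{local}
Q_W(q')=Q_W(q)^{\theta(q'-q)}\qquad\text{for $q'$ near $q$.}
\end{equation}

\subsection{Positive vectors}
By a {\it vector} we mean a family $p=(p_I)_{|I|=N}$ with values in $\R\cup\{-\infty\}$, not all $-\infty$. For $h\in\R^M$ put
\[
\Phi_p(h)=\max_I\,(p_I+h_I),\qquad Q_p(h)=\{I:p_I+h_I=\Phi_p(h)\}.
\]
For small $w$,
\begin{equation}\label{germ}
\Phi_p(h+w)=\Phi_p(h)+\max_{I\in Q_p(h)}w_I,\qquad Q_p(h+w)=Q_p(h)^w .
\end{equation}
We say that $p$ is {\it positive on} $U$ if $Q_p(h)$ is a positroid for all $h\in U$. Two vectors {\it agree on} $U$ if they have the same $\Phi$ and the same $Q$ there. A vector which is positive on $\R^M$ is called a positive tropical Pl\"ucker vector. We shall need the following known description of them.

\begin{Theorem}[{\cite[Theorem 1.3, Proposition 8.3 and the bridge parametrizations]{ALS}; see also \cite{SW} and \cite[Theorem A]{BEW}}]\label{known}
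For each positroid $Q$, the totally nonnegative points of ${\rm Gr}(N,M)$ with positroid $Q$ have a parametrization $A(z)$, $z\in\R_{>0}^d$, whose minors $P_I(z)$, $I\in Q$, are nonzero polynomials with positive coefficients. Let $P_I^{\rm trop}(\zeta)$ be the maximum of $\alpha\cdot\zeta$ over the exponents $\alpha$ of $P_I$, and let it be $-\infty$ for $I\notin Q$. A vector $p$ is positive on $\R^M$ if and only if $p_I=c+P_I^{\rm trop}(\zeta)$ for some positroid $Q$, some $\zeta\in\R^d$ and some $c\in\R$.
\end{Theorem}

From now on, a {\it plane} is a translate of $\Pi$. Suppose that $p$ is positive on the plane $h+\Pi$. By \eqref{germ} and Lemma \ref{cone}, the function $q\mapsto\Phi_p(h+\theta(q))$ with the labels $Q_p(h+\theta(q))$ is a web $W_p(h)$. Its local positroids are the $Q_p(h+\theta(q))$. In particular, this web determines both $\Phi_p$ and $Q_p$ on the plane.

The next three Lemmas allow us to treat positive vectors like analytic functions.

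\begin{Lemma}\label{tube}
Let $L\subset\R^M$ be an affine subspace. If $p$ is positive on $L$, then it is positive on a tube $\{h:{\rm dist}(h,L)<\eta\}$. If $p$ and $p'$ agree on $L$, then they agree on such a tube.
\end{Lemma}
\begin{proof}
The pair $(Q_p,Q_{p'})$ divides $\R^M$ into finitely many relatively open polyhedra. A closed polyhedron disjoint from $L$ has positive distance from $L$. So every point $g$ of a thin tube lies in a cell whose closure contains a point $h\in L$. The segment $(h,g]$ lies in that cell, and hence \eqref{germ} holds with $w=g-h$ for both vectors. Both assertions follow.
\end{proof}

\begin{Lemma}\label{glue}
Let $U\subset\R^M$ be convex. Suppose that a function $\Psi(h)$ and a family $Q(h)$ are given for $h\in U$. Suppose also that each $h\in U$ has a neighborhood in $U$ on which $(\Psi,Q)=(\Phi_{p^h},Q_{p^h})$ for some vector $p^h$. Then $(\Psi,Q)=(\Phi_p,Q_p)$ on $U$ for a single vector $p$.
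\end{Lemma}
\begin{proof}
The function $\Psi$ is locally convex, hence convex. If $I\in Q(h)$, then $\Psi(g)-g_I$ has a local, and so a global, minimum at $g=h$. Let $p_I$ be this minimum, and put $p_I=-\infty$ if $I$ belongs to no $Q(h)$. Then $\Phi_p=\Psi$ and $Q(h)\subset Q_p(h)$ on $U$.

Conversely let $I\in Q_p(g)$, and choose $h$ with $I\in Q(h)$. By convexity, $\Psi(f)=p_I+f_I$ for all $f$ on the segment $[h,g]$. Consider the neighborhood given for a point $f$ of the segment. If $I$ belongs to $Q$ at one point of the segment in this neighborhood, then $p^f_I=p_I$, and so it belongs to $Q$ at all such points. Since the segment is connected, $I\in Q(g)$.
\end{proof}

\begin{Lemma}\label{unique}
Let $U$ be a convex union of planes. If $p$ and $p'$ are positive on $U$ and agree on one of these planes, then they agree on $U$.
\end{Lemma}
\begin{proof}
By Lemma \ref{tube}, the planes on which they agree form an open set. On a limit $h+\Pi$ of such planes, $\Phi_p=\Phi_{p'}$ by continuity. At a point of $h+\Pi$ where both $Q_p$ and $Q_{p'}$ have a single member, they are locally constant in $\R^M$, and therefore equal. Such points are dense in the plane, so $W_p(h)=W_{p'}(h)$. Thus the set is also closed.
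\end{proof}

\section{Construction of the matrix $A$}\label{constr}

Take a web and start to increase one phase $\theta_m$. By Lemma \ref{tube} this will be possible for a short while, but then several vertices may collide. The following Proposition shows that a collision always looks like the cone of a positroid. It is the central step of the paper.

\begin{Proposition}\label{key}
Let $\B$ be a nonempty family of $N$-sets, let $m\in[M]$, and let $H$ be either $\Pi+\R_{>0}\,e_m$ or $\Pi-\R_{>0}\,e_m$. Suppose that $\B^w$ is a positroid for every $w\in H$. Then there is a unique positroid $Q$ such that $Q^w=\B^w$ for all $w\in H$.
\end{Proposition}
\begin{proof}
By passing to complements, we may assume that $H=\Pi+\R_{>0}\,e_m$. The vector which is $0$ on $\B$ and $-\infty$ elsewhere is positive on $e_m+\Pi$, so it defines a web $W$. Let $Q$ be the positroid of $W^\infty$. A positroid with the required property must have the cone $W^\infty$, which proves uniqueness.

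The family $Q$ also satisfies the hypothesis, and its web on $e_m+\Pi$ has the same cone at infinity as $W$. It is therefore enough to show that {\it the labels of $W$ are determined by $Q$}. Indeed, the two webs then have the same local positroids, which gives $Q^w=\B^w$ on $e_m+\Pi$, and by scaling on $H$.

\medskip\noindent
{\bf Step I:} Fix a generic $q$, and follow the labels along the ray $\lambda q$, $\lambda>0$. The weight there is $w=\lambda\theta(q)+e_m$. Any two bases of $\B^w$ are joined by exchanges of elements of equal weight. So the label can change only when some $w_j$ overtakes $w_m$, and then $m$ is replaced by $j$. This happens at most once. For large $\lambda$ the label is $I(q)$, the member of $Q^{\theta(q)}$. For small $\lambda$ it is $J(q)$, the member of $Q_1^{\theta(q)}$, where $Q_1=\B^{e_m}$ is a positroid.

If some member of $\B$ contains $m$, then every $J(q)$ contains $m$. In that case $m\in I(q)$ whenever $\theta_m(q)$ is the largest weight. So if $m$ is a loop of $Q$, no member of $\B$ contains $m$, and the label is $I(q)$ along the whole ray.

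Suppose now that $m$ is not a loop of $Q$. Then $m$ is a coloop of $Q_1$, and
\[
J(q)=I(q)-j(q)+m .
\]
Here $j(q)=m$ if $m\in I(q)$. Otherwise $\theta_{j(q)}(q)>\theta_m(q)$, and the label changes at $\lambda=1/(\theta_{j(q)}(q)-\theta_m(q))$. It remains to find $j(q)$ from $Q$. We may assume that $m$ is not a coloop of $Q$, since otherwise $j(q)=m$ for all $q$.

\medskip\noindent
{\bf Step II:} Let $r$ and $r_1$ be the rank functions of $Q$ and $Q_1$, and put
\[
D(S)=r(S)-r_1(S-m).
\]
If $S$ is a top set of a generic $q$, the greedy algorithm gives
\begin{equation}\label{D}
D(S)={\bf 1}[\,j(q)\in S\,].
\end{equation}
So the values of $D$ on arcs determine $j(q)$. By \eqref{D}, $D=1$ on every arc containing $m$. Also $D([M]-m)=N-(N-1)=1$. By \eqref{sides} and \eqref{D}, $D$ does not decrease when an arc is enlarged by one element, so it is monotone on arcs.

We claim that a nonempty arc $S$ has $D(S)=0$ if and only if
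\begin{equation}\label{claim}
S\subset(a,b)\quad\text{for some $a\ne b$ with $m\notin(a,b)$ and $\delta r(a,b)=1$.}
\end{equation}
This condition involves only $Q$, so the claim completes the proof.

Suppose that $D(S)=0$, and let $S'\supset S$ be a maximal arc with $D(S')=0$. Then $m\notin S'$ and $S'\ne[M]-m$, so $S'=(a,b)$ with $a\ne b$. By maximality and monotonicity, $D=1$ on $S'+a$, $S'+b$ and $S'+a+b$. Thus $\delta D(a,b)=1$. The function $S\mapsto r_1(S-m)$ is submodular, so $\delta r(a,b)\ge\delta D(a,b)=1$. This gives \eqref{claim}.

\medskip\noindent
{\bf Step III:} Conversely, let $a,b$ be as in \eqref{claim}. By monotonicity, it suffices to show that $D$ vanishes on the arc $(a,b)$. Take $q_0\ne0$ on $\rho(a,b)$, and generic points $q,q'$ near $q_0$ as in \eqref{sides}. Since $\delta r(a,b)=1$, the set $I(q)$ contains $a$ but not $b$, and $I(q')$ contains $b$ but not $a$. If $m=a$ then $j(q)=m$, and if $m=b$ then $j(q')=m$. In both cases \eqref{D} gives the result.

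In the remaining case $m\in(b,a)$. Assume that $D=1$ on $(a,b)$. Then $j:=j(q)$ and $j(q')$ both lie in $(a,b)$. Put
\[
\lambda_0=\frac1{\theta_j(q_0)-\theta_m(q_0)},\qquad w=\lambda_0\theta(q_0)+e_m .
\]
We have $w_j=w_m>w_a=w_b$, and no other index has the weight $w_a$.

Let $q\to q_0$ on its side. The points where the label changes from $J(q)$ to $I(q)$ tend to $\lambda_0q_0$, so both sets belong to $\B^w$. With $R=I(q)-a-j$, these sets are $R+a+m$ and $R+a+j$. Now let $q'\to q_0$. We find that $\B^w$ contains $I(q')$ or $J(q')$, and each of these contains $b$ but not $a$. Apply the exchange axiom to this basis and the element $a$ of $R+a+j$. The new element must have weight $w_a$, so it is $b$. Hence $R+b+j\in\B^w$.

The indices $a,j,b,m$ are in cyclic order, and $R+a+m$ and $R+b+j$ are bases of the positroid $\B^w$. By \eqref{plucker}, $R+a+b$ is a basis too. But its weight is smaller than that of $R+b+j$. This contradiction proves the claim.
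\end{proof}

\begin{Remark}
If $m$ is not a loop, then $Q_1$ is the contraction of $Q$ by $m$, with $m$ put back as a coloop. Contractions of positroids were described in terms of permutations by Oh \cite{Oh}. The point of the Proposition is that $\B$ is not assumed to be a matroid.
\end{Remark}

\begin{Lemma}\label{extend}
Let $p$ be positive on $h+\Pi$, and let $m\in[M]$. Then some vector is positive on $h+\Pi+\R e_m$ and agrees with $p$ on $h+\Pi$.
\end{Lemma}
\begin{proof}
We may assume that $h=0$ and $e_m\notin\Pi$. Let $s_0$ be the supremum of the numbers $s$ for which some vector is positive on $\Pi+[0,s)e_m$ and agrees with $p$ on $\Pi$. Lemma \ref{tube} gives $s_0>0$. By Lemmas \ref{unique} and \ref{glue}, there is such a vector $p'$ for the slab $U=\Pi+[0,s_0)e_m$ itself.

Suppose that $s_0<\infty$, and let $g$ be a point of the plane $s_0e_m+\Pi$. By \eqref{germ}, the family $\B=Q_{p'}(g)$ satisfies the hypothesis of Proposition \ref{key} with $H=\Pi-\R_{>0}\,e_m$. Let $Q(g)$ be the resulting positroid. For $g\in U$ put $Q(g)=Q_{p'}(g)$.

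For $g$ on the boundary plane, define $p^g_I=\Phi_{p'}(g)-g_I$ if $I\in Q(g)$, and $p^g_I=-\infty$ otherwise. This vector is positive on $\R^M$. It agrees with $p'$ at the points of $U$ near $g$. At nearby points $g'$ of the boundary plane, $\Phi_{p^g}(g')=\Phi_{p'}(g')$ by continuity, and $Q_{p^g}(g')=Q(g')$ by the uniqueness in Proposition \ref{key}.

Thus Lemma \ref{glue} applies to $(\Phi_{p'},Q)$ on the closed slab. It gives a vector which is positive on the closed slab and agrees with $p$ on $\Pi$. By Lemma \ref{tube}, this vector is positive a little beyond $s_0$, a contradiction. So $s_0=\infty$.

The same argument works in the direction $-e_m$. Both vectors agree with $p$ on a tube around $\Pi$, so Lemma \ref{glue} joins them.
\end{proof}

\begin{Theorem}\label{bijection}
For arbitrary $k_1<\cdots<k_M$, the map $p\mapsto W_p(0)$ is a bijection from the vectors which are positive on $\R^M$ onto the webs of rank $N$.
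\end{Theorem}
\begin{proof}
Let $W$ be a web with potential $F$. On $\Pi$, put $\Psi(\theta(q))=F(q)$ and $Q(\theta(q))=Q_W(q)$. By \eqref{local} and Lemma \ref{glue}, this pair comes from a vector which is positive on $\Pi$.

Suppose that $W=W_p(0)$, where $p$ is positive on a linear subspace $L\supset\Pi$, and let $e_m\notin L$. For each $h\in L$, Lemma \ref{extend} gives a vector $p^h$ which is positive on $h+\Pi+\R e_m$ and agrees with $p$ on $h+\Pi$. By Lemma \ref{unique}, these vectors define a pair $(\Psi,Q)$ on $L+\R e_m$.

Fix $h$, and let $h'\in L$ be near $h$. By Lemma \ref{tube}, $p^h$ is positive on $h'+\Pi+\R e_m$ and agrees with $p$ on $h'+\Pi$. Hence it agrees with $p^{h'}$ on $h'+\Pi+\R e_m$. So $(\Psi,Q)$ is given by $p^h$ in a neighborhood of $h+\Pi+\R e_m$. Lemma \ref{glue} now gives a vector which is positive on $L+\R e_m$ and agrees with $p$ on $L$. After finitely many steps we reach $L=\R^M$.

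Two vectors which are positive on $\R^M$ and have the same web have the same function $\Phi$, by Lemma \ref{unique}. This function determines $p_I=\inf_h(\Phi(h)-h_I)$, because the indicator vectors of the $N$-sets are in convex position.
\end{proof}

We can now prove our main result.

\begin{Theorem}\label{main}
Let $k_1<\cdots<k_M$ be arbitrary. There is a constant $C$, depending only on these numbers, with the following properties.
\begin{itemize}
\item[(i)] Let $\Gamma$ be an admissible network with potential $F$. There are totally nonnegative matrices $A_\varepsilon$, $\varepsilon>0$, whose asymptotic solitons are the legs of $\Gamma$, such that
\[
\bigl|\,\varepsilon\log\tau_{A_\varepsilon}(x/\varepsilon,y/\varepsilon,0)-F(x,y)\bigr|\le C\varepsilon\qquad\text{on }\R^2 .
\]
\item[(ii)] For every $q_0\in\R^2$, the function $u_{A_\varepsilon}(q_0/\varepsilon+q,\,t)$ converges locally uniformly in $(q,t)$, as $\varepsilon\to0$, to a regular solution. The asymptotic solitons of the limit are the pairs on the edges issuing from $q_0$. In particular, the limit is $0$ off $\Gamma$, and it is an $[a,b]$-soliton on an edge carrying only $[a,b]$.
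\item[(iii)] Conversely, let $A$ be totally nonnegative and $t\in\R$. There is an admissible network, whose legs are the asymptotic solitons of $u_A$, with a potential $F$ such that $|\log\tau_A(x,y,t)-F(x,y)|\le C$ on $\R^2$.
\end{itemize}
\end{Theorem}
\begin{proof}
Write $k^3=(k_j^3)_{j\in[M]}$. In Theorem \ref{known}, let $p=P^{\rm trop}(\zeta)$ and $z_i=e^{\zeta_i}$. For $I\in Q$, the ratio $P_I(z)K_I/e^{p_I}$ lies between two positive constants independent of $\zeta$. There are finitely many positroids, so \eqref{tau} gives
\begin{equation}\label{estimate}
\bigl|\log\tau_{A(z)}(q,t)-\Phi_p(\theta(q)+tk^3)\bigr|\le C\qquad\text{for all }q,\ t,\ \zeta .
\end{equation}
The cone at infinity of $W_p(tk^3)$ is the cone of $Q$. Up to row operations every $A$ is some $A(z)$, and this proves (iii).

For (i), Lemma \ref{label} and Theorem \ref{bijection} give a vector $p$, positive on $\R^M$, whose web has the network $\Gamma$ and the potential $F$. Write $p=c+P^{\rm trop}(\zeta)$. Let $A_\varepsilon$ be $A(z)$ with $z_i=e^{\zeta_i/\varepsilon}$, with one row multiplied by $e^{c/\varepsilon}$. Then (i) is \eqref{estimate} for the vector $p/\varepsilon$.

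For (ii), note that $\Delta_I(A_\varepsilon)=e^{p_I/\varepsilon}(\gamma_I+o(1))$ with $\gamma_I>0$ for $I\in Q$. Therefore, coefficient by coefficient,
\[
e^{-F(q_0)/\varepsilon}\,\tau_{A_\varepsilon}(q_0/\varepsilon+q,\,t)\longrightarrow\sum_{I\in Q_p(\theta(q_0))}\gamma_IK_Ie^{\theta_I(q,t)} .
\]
The numbers $\gamma_I$, $I\in Q_p(\theta(q_0))$, extended by zero, are a limit of the minors of totally nonnegative matrices. So they are the minors of such a matrix. Its positroid is the local positroid of the web at $q_0$, and (ii) follows.
\end{proof}

\begin{Corollary}
The patterns of the $N$-soliton solutions in the class $({\bf n}^+,{\bf n}^-)$, in the sense of Theorem \ref{main}, are exactly the networks whose legs at $y\to+\infty$ and at $y\to-\infty$ are $[n_j^+,n_j^-]$, $j=1,\ldots,N$.
\end{Corollary}

Indeed, every such network is admissible. Theorem \ref{main} also gives a superposition principle. If two admissible networks use disjoint sets of indices, their union in any relative position is admissible, and so it is realized. This holds even if the two sets interlace, when the direct sum of the two matrices can have minors of both signs.

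\begin{Corollary}\label{time}
Every web $W=W_p(0)$ has a canonical evolution $W(t)=W_p(tk^3)$, $t\in\R$, and $W(t_0)$ evolves in time $t$ into $W(t_0+t)$. Near a point with local positroid $Q$, the evolution is given for a short time by the self-similar pattern of $\max_{I\in Q}\theta_I(x,y,t)$. The solutions of Theorem \ref{main} follow it for all time:
\[
\bigl|\,\varepsilon\log\tau_{A_\varepsilon}(q/\varepsilon,t/\varepsilon)-\Phi_p(\theta(q)+tk^3)\bigr|\le C\varepsilon\qquad\text{on }\R^3 .
\]
\end{Corollary}
\begin{proof}
The first assertion follows from the injectivity in Theorem \ref{bijection}, the second from \eqref{germ}, and the third from \eqref{estimate}.
\end{proof}

The self-similar patterns here are those described in \cite{KW14} for $t\to\pm\infty$. They are thus the local models for the evolution of every pattern.

\begin{Remark}
Theorem \ref{main} concerns drawn networks, up to bounded phase shifts. It does not say that every abstract graph can be drawn with prescribed slopes. For a given labeled planar graph, it reduces realizability to that question, which is a system of linear equations for positive edge lengths.
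\end{Remark}

\section{Vertices of $N$-soliton solutions}\label{vertices}

Call a network {\it simple} if each edge carries one pair and each vertex is a Y-junction or an X-crossing. Let $V$ be the number of Y-junctions, and let $X_O,X_P,X_T$ be the numbers of X-crossings of each type.

Call the parameters $k_j$ {\it general} if two conditions hold. First, the sums $k_a+k_b$, $a<b$, are distinct. Second, no cubic $k^3+\beta k^2+\alpha k$ is constant on each of three disjoint pairs of them, or on each of a triple and a pair disjoint from it. This excludes finitely many hypersurfaces.

\begin{Lemma}\label{simple}
Let the parameters be general, and let $W$ be any web. For all but finitely many $t$, the network of $W(t)$ is simple and has $X_T=0$.
\end{Lemma}
\begin{proof}
Divide $\R^3$ into the finitely many cells on which $Q_p(\theta(q)+tk^3)$ is constant. Exclude the times of the cells on which $t$ is constant. At any other time, the cell through a given point contains a direction $(\alpha,\beta,1)$. So the cubic $k^3+\beta k^2+\alpha k$ takes equal values on any two indices exchanged between bases of the local positroid.

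Each index occurs in none or two of the legs of the local cone, so these legs form disjoint cycles of indices. The cubic is constant on each cycle, so the cycles have length at most three. As the parameters are general, there is either one 3-cycle, which is a Y-junction, or there are at most two 2-cycles, which are lines.

Suppose that two lines $[a,b]$ and $[c,d]$ cross with $a<c<b<d$. By \eqref{plucker}, the local positroid has a basis $R+a+b$ besides $R+a+c$. Then the cubic takes the same value at four points, which is impossible.
\end{proof}

\begin{Theorem}\label{count}
Fix a class $({\bf n}^+,{\bf n}^-)$ whose $N$ solitons have distinct slopes, and let $T$ be as in \eqref{T}. Every simple pattern in this class satisfies
\[
V+4X_T=4T,\qquad X_O+X_P\ \ge\ |Y^+|+|Y^-| .
\]
Half of its Y-junctions merge upwards and half merge downwards. The class contains simple patterns with
\[
V=4T,\qquad X_T=0,\qquad X_O=|Y^+|,\qquad X_P=|Y^-| .
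\]
In particular, for general parameters, every pattern of the class has exactly $4T$ Y-junctions and at least $|Y^+|+|Y^-|$ X-crossings at all but finitely many times.
\end{Theorem}
\begin{proof}
Let $\omega$ be a skew-symmetric bilinear form on $\R^M$, and identify labels with their indicator vectors. For a closed curve which passes successively through the regions $I_1,\ldots,I_n,I_{n+1}=I_1$, put $\sigma=\sum_l\omega(I_l,I_{l+1})$. With counterclockwise orientation, the value on a large circle is the sum of the values on small circles around the vertices, since the contributions of the bounded edges cancel.

Around a Y-junction with indices $a<b<c$, the labels are $R+a,R+b,R+c$ or $R-a,R-b,R-c$, in this order. In both cases
\[
\sigma=\omega(e_a,e_b)+\omega(e_b,e_c)+\omega(e_c,e_a).
\]
Associate to the soliton $[a,b]$ the vector $e_b-e_a$. Around an X-crossing of solitons with vectors $v,v'$, where $v$ has the smaller slope, $\sigma=2\omega(v,v')$. Number the $N$ asymptotic solitons $[a_j,b_j]$ by increasing slope, with vectors $v_j$. Along the large circle, the label successively gains $v_1,\ldots,v_N$ and then loses $v_1,\ldots,v_N$. So there
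\[
\sigma=2\sum_{j<l}\omega(v_j,v_l).
\]

First take $\omega(e_i,e_j)={\rm sgn}(j-i)$. Each Y-junction contributes $1$. The number $\omega(v,v')$ is $2$ for a T-type pair and $0$ for the other two types. Hence $V+4X_T=4T$.

Next define $\omega$ in the same way from the ordering $a_1,\ldots,a_N,b_1,\ldots,b_N$ of the indices. Now $\omega(v_j,v_l)=2$ for all $j<l$. Each Y-junction contributes $\pm1$, and each X-crossing contributes $0$ or $\pm4$. Hence
\[
V+4(X_T+X_O+X_P)\ge2N(N-1).
\]
Subtracting the first identity and using \eqref{T} gives the inequality.

A horizontal line meets $N$ solitons both for $y\gg0$ and for $y\ll0$. This number changes by one at each Y-junction, so the two kinds of junction are equally numerous.

For the existence statement, take $N$ lines $[n_j^+,n_j^-]$ with no three concurrent. They form an admissible network with $X_O=|Y^+|$, $X_P=|Y^-|$ and $X_T=T$. It is a pattern of the class by Theorem \ref{main}. Let it evolve for a short time, as in Corollary \ref{time}.

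At an O- or P-type crossing, the nontrivial part of the local positroid is a direct sum of two parallel pairs, so the crossing is only translated. At a T-type crossing it is the uniform matroid of rank two on four indices. The local potential is then the sum of the two largest of four phases. For $t\ne0$, each triple of these phases coincides at exactly one point, where the fourth phase is different. These four points are Y-junctions, and there is no other vertex. This gives the required pattern.

The last assertion follows from Lemma \ref{simple}.
\end{proof}

For $t\to\pm\infty$, the number of Y-junctions can also be read from the diagrams of \cite{KW14}. In contrast with that number, the number of X-crossings is not an invariant of the class.

\begin{Example}
Let $\eta=e^{-1/\varepsilon}$ and
\[
A_\varepsilon=\begin{pmatrix}1&1&\eta&0\\0&\eta&1&1\end{pmatrix}.
\]
The minors are $\Delta_{12}=\Delta_{34}=\eta$, $\Delta_{13}=\Delta_{14}=\Delta_{24}=1$ and $\Delta_{23}=1-\eta^2$. All of them are positive, so this is a 2-soliton solution of T-type, with $Y^+=Y^-=\emptyset$. Nevertheless the four terms $13,14,23,24$ dominate at the origin, where $[1,2]$ and $[3,4]$ form an O-type crossing. The pattern at $t=0$ has $V=4$ and $X_O=1$. So the inequality in Theorem \ref{count} can be strict.
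\end{Example}

\end{document}
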